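# Large Is Not Enough: Exact Bounds on the Decays of Dynamical Diquarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamical diquark picture attributes the preference of $Z(4430)$ for $\psi'\pi$ over $J/\psi\,\pi$ to its large size. We replace the classical estimate behind this claim with exact results for the quantum overlap. Size alone does not suffice, but one radial node can extinguish $J/\psi\,\pi$ completely. We then prove a sharp inequality, valid for every positive decreasing transition kernel, that gives $\Gamma[Z(4430)\to\psi'\pi]\lesssim1.2\,\Gamma[Z_c(3900)\to J/\psi\,\pi]$ if the two states are radial partners. Existing $B$-decay data put this standard assignment under severe strain.

## 1. Introduction

A hadron that can decay to two states with the same quantum numbers usually chooses the lighter one. The tetraquark $Z(4430)$ does the opposite, decaying to $\psi'\pi$ about 10 times as often as to $J/\psi\,\pi$ [1,2]. This fact is the chief quantitative support offered for the *dynamical diquark* picture [3,4]. There a diquark and an antidiquark fly apart, stop at a separation $r_Z=1.16$ fm, and hadronize through the tails of meson wave functions. The ratio of $\psi'$ to $J/\psi$ probability densities at $r_Z$ is 75.6 [4].

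A decay amplitude, however, is an integral over all separations, and it contains a light-quark factor that is not known from QCD. Here we determine what can be proved without knowing that factor in detail. We find a ceiling on the $\psi'$ preference of ground states of any size, the true large-$r_Z$ law, and an inequality between two measurable widths from which the pion form factor drops out.

## 2. The Overlap and Its Kernel

Let $\psi_n$ and $\chi_j$ be the normalized $S$-wave radial functions of charmonium and of the tetraquark, positive at the origin:

$$\left(-\frac{\nabla^2}{m}+V\right)\psi_n=E_n\psi_n,\qquad \left(-\frac{\nabla^2}{M}+U\right)\chi_j=\epsilon_j\chi_j .\tag{1}$$

The potentials are at worst Coulombic at $r=0$, and the states decay at least exponentially. By the *Cornell case* we mean

$$U=V=-\kappa/r+br,\qquad \kappa,b>0.\tag{2}$$

For numbers we use the inputs of Refs. [4,5] without the hyperfine term: $\kappa=\frac43(0.5461)$, $b=0.1425$ GeV$^2$, $m=1.4797$ GeV, and diquark mass $M=1.86\pm0.10$ GeV.

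In the Born-Oppenheimer treatment [6,7], the light fields rearrange at fixed $c\bar c$ separation $r$. Writing $\int f\equiv\int_0^\infty f\,r^2dr$ whenever no differential appears, the amplitude for $Z(jS)\to\psi(nS)\pi$ is

$$A_{nj}=\int g\,\psi_n\chi_j,\qquad R_j\equiv|A_{2j}/A_{1j}|^2 .\tag{3}$$

We call the *kernel* $g(r)$ *admissible* if it is bounded, nonnegative, nonincreasing, and positive near $r=0$. The amplitudes for $g=1$ are denoted $O_{nj}$.

The mechanism of Refs. [3,4] supplies such a kernel. If the light quarks sit at displacements $\mathbf x,\mathbf y$ from their heavy partners, their overlap with a pion of momentum $\mathbf k$ is

$$g=\int d^3x\,d^3y\;\phi_\delta(x)\,\phi_\delta(y)\,\phi_\pi(|\mathbf r+\mathbf x-\mathbf y|)\,e^{-i\mathbf k\cdot(\mathbf x+\mathbf y)/2}.\tag{4}$$

For pointlike diquarks, $g\propto\phi_\pi(r)$. For Gaussian diquarks of any size, the variables $\mathbf x\pm\mathbf y$ separate, and $g$ is a form factor $\mathcal F(k)$ times the convolution of $\phi_\pi$ with a Gaussian. Both kernels are admissible if $\phi_\pi$ is. Equation (3) and admissibility are our physical assumptions. Note that $R_j$ compares the two channels with the same $g$, so, like the estimate of Ref. [4], it omits phase space and $\mathcal F(k)$.

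Our tools come from classic quarkonium theory [8]. A function that vanishes at both ends of an interval, and whose derivative changes sign only from $-$ to $+$, is negative inside. Applied to Wronskians, this remark has two consequences.

**(a)** The ratios $\rho=\psi_2/\psi_1$ and $\sigma=\chi_2/\chi_1$ strictly decrease from their values $\rho_0,\sigma_0$ at the origin. Indeed, $(r^2\psi_1^2\rho')'=-m(E_2-E_1)r^2\psi_1\psi_2$, and $\psi_2$ has one node.

**(b)** Let $\phi,\psi>0$, with $r^2\psi^2(\phi/\psi)'$ vanishing at $0$ and $\infty$. If $D=\nabla^2\phi/\phi-\nabla^2\psi/\psi$ increases, then $\phi/\psi$ decreases, since $[r^2\psi^2(\phi/\psi)']'=r^2\phi\psi D$. In particular, the ground state of an increasing potential decreases.

We also use *Chebyshev's inequality*, which says that two decreasing functions have nonnegative covariance under any positive weight. Finally, *Martin's theorem* [9] states that $\rho_0<1$ if $V''<0$, and likewise $\sigma_0<1$ if $U''<0$.

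## 3. How Has the Preference Been Explained?

The *radial excitation* picture [10] identifies $Z(4430)$ as the $2S$ partner of $Z_c(3900)$, since their splitting matches that of $\psi'$ and $J/\psi$. Later dynamical diquark spectroscopy adopts it [7]. That nodes can suppress a decay is an old idea [11], but orthogonality is only approximate once $M\neq m$ and $g\ne1$.

*Explicit models* supply numbers. They include quark interchange [12], QCD sum rules [13], and a covariant quark model that gives a rate ratio of $4.36\pm0.28$ [14]. The size dependence of the analogous radiative ratio for $X(3872)$ is studied in Ref. [15]. Each calculation depends on its chosen wave functions or currents. Wan and Zhang [16] have recently shown numerically, for all-charm states, that changing the kernel from a Gaussian to an exponential can even reverse a predicted trend.

*Coupled-channel* treatments [17] add meson thresholds, which we omit. To our knowledge, none of these approaches has produced bounds that hold for a whole class of kernels.

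## 4. Can Size Alone Do the Job?

A state can be large because it is loosely bound or because it is highly excited. We take these cases in turn.

**Result 1.** *If $g$ is admissible and $\chi_1$ is nonincreasing, as it is for any increasing $U$, then*

$$C\equiv\frac{\int\psi_2}{\int\psi_1}\;\le\;\frac{A_{21}}{A_{11}}\;\le\;\rho_0 .\tag{5}$$

*Both limits are sharp. For the charmonium potential above, $R_1<9.7$, whatever the size of the tetraquark.*

The ratio in Eq. (5) is the average of $\rho$ with weight $g\chi_1\psi_1$, so it is at most $\rho_0$. Chebyshev's inequality for $\rho$ and $g\chi_1$, with weight $\psi_1$, gives the lower limit. The limits are approached as the range of $g\chi_1$ tends to zero or infinity. Thus $R_1\le\max(\rho_0^2,C^2)$, a property of charmonium alone.

To bound $C$, rescale the charmonium Hamiltonian to $-\nabla^2+r-\lambda/r$, where $\lambda=\kappa(m^2/b)^{1/3}$ lies between 1.81 and 1.82.

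*The numerator.* In the two lowest oscillator $S$ states built on $e^{-9r^2/32}$, the Hamiltonian at $\lambda=1.81$ has diagonal elements 0.8165 and 2.9490, and off-diagonal element $-0.5506$. The min-max principle gives $E_2<3.09$. The moments $\mu_k=\int r^k\psi_2^2$ obey the hypervirial relations

$$(2k+1)\mu_k=2kE_2\,\mu_{k-1}+(2k-1)\lambda\,\mu_{k-2}+\tfrac12k(k-1)(k-2)\,\mu_{k-3}.\tag{6}$$

The case $k=2$, with $\mu_1^2\le\mu_2$, gives $\mu_1<2.86$. Iteration then bounds $\mu_2,\dots,\mu_6$ by 8.17, 25.8, 86.3, 304, and 1120. The Cauchy-Schwarz inequality with weight $1+r^6/\mu_6$ (Carlson's inequality) yields

$$\left(\int\psi_2\right)^2\le\frac\pi3\sqrt{\mu_6}<35.1 .\tag{7}$$

*The denominator.* Let $\phi\propto e^{-t}$ be normalized, with $t=\frac23(s^3-a^3)$, $s=\sqrt{r+a^2}$, and $a=0.91$. The function

$$\frac{\nabla^2\phi}{\phi}-\frac{\nabla^2\psi_1}{\psi_1}=a^2+E_1-\frac{2a-\lambda}{r}-\frac1{2s}-\frac2{s+a}$$

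increases. By (b), $\phi^2-\psi_1^2$ changes sign once, from $+$ to $-$, and its integral is zero. Since $1/\psi_1$ increases, $\int(\phi^2-\psi_1^2)/\psi_1\le0$. Integrating $\phi\le\psi_1+(\phi^2-\psi_1^2)/2\psi_1$ gives $\int\psi_1\ge\int\phi$.

Changing variables to $t$, one finds

$$\left(\int\phi\right)^2=\frac{16Q_1^2}{Q_2},\qquad Q_p=\frac16\int_0^\infty\tau^3e^{-\tau}q(\tau/p)\,d\tau,\qquad q(t)=\left[\frac{(a^3+\frac32t)^{2/3}-a^2}{t}\right]^3 .$$

The bracket equals $\int_0^1(a^3+\frac32tu)^{-1/3}du$, so the derivatives of $q$ alternate in sign. Since $q^{(4)}>0$, the two-point Gauss rule (nodes $\tau=5\mp\sqrt5$) is a lower bound. Since $q^{(5)}<0$, the three-point Radau rule (nodes $\tau=0,\,6\mp\sqrt6$) is an upper bound. For $Q_1$ and $Q_2$, respectively, these rules evaluate to

$$0.72361(0.41197)+0.27639(0.20963)>0.356,$$

$$0.06667(1.32702)+0.79327(0.53403)+0.14007(0.31113)<0.556 .$$

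Hence $(\int\psi_1)^2>3.64$, and $C^2<35.1/3.64<9.7$. This number is not optimized, but it already lies far below 75.6.

One might still expect the turning-point rule to hold for high excitations, where the motion becomes classical. It predicts $R=\rho(r_Z)^2$, which diverges with $r_Z$, along with exponentially small amplitudes. Both predictions fail.

**Result 2.** *In the Cornell case, let $g$ be admissible and smooth with bounded derivatives, and suppose $\gamma\equiv2g'(0)+(M-m)\kappa g(0)\ne0$. As $j\to\infty$,*

$$A_{nj}=-\frac{\gamma\,\psi_n(0)\chi_j(0)}{M^2\epsilon_j^2}\,[1+o(1)],\qquad Mb\le\chi_j(0)^2\le2Mb+8M^3\kappa^3 .\tag{8}$$

*Since $\epsilon_j\simeq br_Z$, the amplitudes fall only as $r_Z^{-2}$, and $R_j\to\rho_0^2<1$.*

The condition on $\gamma$ holds for $g=1$ and for Gaussian diquarks whenever $M\ne m$.

For the proof, put $v=r\chi_j$ and $P=v'^2+M(\epsilon_j-V)v^2$. Then $P'=-MV'v^2\le0$, and integration gives the familiar identity

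$$\chi_j(0)^2=P(0)=M\left(b+\kappa\langle r^{-2}\rangle\right).$$

Inside the turning point $v'^2\le P(0)$, and beyond it $|v'|$ decreases, so $|v|\le\chi_j(0)\,r$ everywhere. Therefore $\langle r^{-2}\rangle\le d\,\chi_j(0)^2+d^{-2}$ for any $d>0$. The choice $d=1/(2M\kappa)$ proves the bounds on $\chi_j(0)$.

Now let $L=-M^{-1}d^2/dr^2+V$ and $f=rg\psi_n$. The function $Lf$ is smooth up to $r=0$, and the cusp condition $\psi_n'(0)=-\frac12m\kappa\psi_n(0)$ gives $(Lf)(0)=-\gamma\psi_n(0)/M$. Using $Lv=\epsilon_jv$ twice and integrating by parts,

$$\epsilon_j^2A_{nj}=\frac{\chi_j(0)\,(Lf)(0)}{M}+\int_0^\infty v\,L^2f\,dr .\tag{9}$$

Near the origin $L^2f=O(1/r)$, so the region $r<\eta$ contributes $O(\eta)$ to the last term, uniformly in $j$. On $r>\eta$ the function $L^2f$ is square integrable, and its contribution vanishes as $j\to\infty$ by Bessel's inequality. Since $\eta$ is arbitrary, Eq. (8) follows.

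Nor does it help to insist, as Ref. [4] does, that the state is not stationary. For a pair launched from $r=0$ with energy $E$ and fixed width $\Gamma>0$, the amplitude is

$$\mathcal A_n=\sum_j\frac{A_{nj}\,\chi_j(0)}{z-\epsilon_j},\qquad z=E+i\Gamma/2 .$$

The bound on $\langle r^{-2}\rangle$ holds uniformly for Coulomb couplings between 0 and $\kappa$. By the Feynman-Hellmann theorem, $\epsilon_j$ then stays within a constant of the linear-potential level, which grows as $j^{2/3}$. A unit interval near $\epsilon$ thus holds $O(\sqrt\epsilon)$ levels. By Eq. (8) and $|\chi_j|\le\chi_j(0)$, the expansion $g\psi_n=\sum_jA_{nj}\chi_j$ converges uniformly, so

$$z\mathcal A_n-g(0)\psi_n(0)=\sum_j\frac{\epsilon_jA_{nj}\chi_j(0)}{z-\epsilon_j}=O\!\left(\sum_{l\ge1}\frac{l^{-1/2}}{1+|l-E|}\right)=O\!\left(\frac{\ln E}{\sqrt E}\right).\tag{10}$$

Once again $|\mathcal A_2/\mathcal A_1|^2\to\rho_0^2$. A very energetic pair turns into low-lying charmonium at the origin, and its overlap favors the $J/\psi$.

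## 5. A New Inequality for Radial Partners

The first radial excitation escapes both of these results.

**Result 3.** *In the Cornell case with $M>m$, let $g=G(r/\ell)$, where $G$ is any continuous admissible profile with $\int G<\infty$. For some range $\ell$, $A_{12}=0$ while $A_{22}>0$. Near this range, $R_2$ is arbitrarily large.*

Let $\langle\cdot\rangle_g$ denote the average with weight $g\psi_1\chi_1$, so that

$$A_{21}/A_{11}=\langle\rho\rangle_g,\qquad A_{12}/A_{11}=\langle\sigma\rangle_g,\qquad A_{22}/A_{11}=\langle\rho\sigma\rangle_g>\langle\rho\rangle_g\langle\sigma\rangle_g .\tag{11}$$

The last step is Chebyshev's inequality, which is strict by (a). By (b), $\psi_1/\chi_1$ increases. The overlap $O_{12}$ is the covariance of this ratio with $\sigma$ under the weight $\chi_1^2$, so it is negative, and $A_{12}<0$ at large $\ell$. As $\ell\to0$, however, $\ell^{-3}A_{12}\to\psi_1(0)\chi_2(0)\int G>0$. Hence $A_{12}$ has a zero, at which Eq. (11) gives $A_{22}>0$.

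A $2S$ state can therefore account for the observed ratio, but the ratio is a poor test of it. Our main result concerns a quantity that cannot be tuned upward in this way.

**Result 4.** *For any potentials and masses in Eq. (1), put $\cos\theta=O_{11}$. For every admissible kernel,*

$$-\max(\rho_0,\sigma_0)\tan\theta\;\le\;\frac{A_{22}}{A_{11}}\;\le\;K\equiv\max\left(\rho_0\sigma_0,\;\frac{O_{22}}{O_{11}}\right),\tag{12}$$

*and the upper limit is sharp. If $U''<0$ and $V''<0$, then $|A_{22}|\le A_{11}/\cos\theta$. In the Cornell case, for all $\kappa$ and $b$,*

$$\theta\le\sqrt{3/2}\;\bigl|\ln(M/m)\bigr| .\tag{13}$$

By (a), the product $\rho\sigma$ decreases from $\rho_0\sigma_0$ until the first of the two nodes, is nonpositive between them, and increases after the second. If it never exceeds $K$, the upper limit is immediate. Otherwise $\rho\sigma-K$ changes sign once, from $-$ to $+$, at some $r_*$. Then $[g-g(r_*)](\rho\sigma-K)\le0$ everywhere, and

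$$A_{22}-KA_{11}=\int g\,(\rho\sigma-K)\,\psi_1\chi_1\le g(r_*)\,(O_{22}-KO_{11})\le0 .$$

Kernels of zero and infinite range give the two entries of $K$, which proves sharpness.

For the lower limit, Chebyshev's inequality for $g$ and $\rho$ gives $\langle\rho\rangle_g\ge O_{21}/O_{11}$. Since $O_{11}^2+O_{21}^2\le1$, we have $-\tan\theta\le\langle\rho\rangle_g\le\rho_0$, and similarly for $\sigma$. Equation (11) now completes Eq. (12). The statement for concave potentials follows from Martin's theorem and $O_{22}\le1$.

To prove Eq. (13), follow the normalized Cornell ground state $\psi$ as its mass $\mu$ runs from $m$ to $M$. The angle $\theta$ cannot exceed the length of this path on the unit sphere. The squared speed along the path is the variance, under the weight $\psi^2$, of $S=\partial\ln\psi/\partial\ln\mu$. We show that this variance is at most $3/2$.

The function $w=-\psi'/\psi\ge0$ depends on $\alpha=\mu\kappa$ and $\beta=\mu b$, and by (b) it grows with each. Dimensional analysis and the definition of $S$ give

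$$(rw)'=\alpha\,\partial_\alpha w+3\beta\,\partial_\beta w,\qquad -S'=\alpha\,\partial_\alpha w+\beta\,\partial_\beta w .$$

Thus $|S'|\le(rw)'$. A variance is half the mean squared difference between two independent samples, so $\mathrm{Var}\,S\le\mathrm{Var}(rw)$. Integration by parts gives $\langle3F+rF'\rangle=2\langle rwF\rangle$. Taking $F=1$ and $F=rw$,

$$\langle rw\rangle=\tfrac32,\qquad \mathrm{Var}(rw)=\tfrac12\langle r(rw)'\rangle .\tag{14}$$

It therefore suffices to show that $(rw)'\le2w$, i.e., that $y=w/r$ never increases. This is a property of the kind studied in Ref. [8], and the proof is short. Differentiating the Riccati equation $r^2y^2-3y-ry'=\mu(V-E)$ yields

$$(r^4\psi^2y')'=r^4\psi^2\,(2y^2-\mu V'/r).$$

Suppose $y'>0$ on some maximal interval. The function $r^4\psi^2y'$ vanishes at both ends, even if these are $0$ or $\infty$. Since $V'/r$ decreases, the factor in parentheses increases on the interval. Hence $r^4\psi^2y'\le0$ there, a contradiction. This completes the proof.

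For $M=1.86\pm0.10$ GeV, Eq. (13) gives $\theta<0.345$, so $|A_{22}/A_{11}|^2<1.13$.

The bound survives modest departures from admissibility. It holds for every step function, so by superposition any complex $g$ of bounded variation obeys $|A_{22}|\cos\theta\le\int\bar g\,\psi_1\chi_1$, with $\bar g(r)=|g(\infty)|+\int_r^\infty|dg|$. If instead only $g/h$ is admissible, for some $h>0$, the upper limit in Eq. (12) holds with $O_{nj}$ replaced by $\int h\psi_n\chi_j$. For $h=r$ and identical Hamiltonians, the radii 0.80 and 0.39 fm of Ref. [3] show that the bound on the rate loosens by a factor of only about 4.

We now apply Result 4 to $Z_c(3900)$ and $Z(4430)$ as $1S$ and $2S$ levels with the same light-quark structure. For masses of 3887 and 4478 MeV [18], the pion momenta in $Z_c(3900)\to J/\psi\,\pi$ and $Z(4430)\to\psi'\pi$ are 699 and 710 MeV. They agree within the uncertainty of the $Z(4430)$ mass. The two decays therefore probe the *same* kernel, and its momentum dependence need not be known or even factorize. The phase-space factors $kE_\pi E_\psi/m_Z$ differ by 6%, so

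$$\Gamma[Z(4430)\to\psi'\pi]\;\lesssim\;1.2\;\Gamma[Z_c(3900)\to J/\psi\,\pi].\tag{15}$$

The total widths are $181\pm31$ and $28.4\pm2.6$ MeV [18], and $Z_c(3900)$ favors $D\bar D^*$ over $J/\psi\,\pi$ by a factor $6.2\pm2.9$ [19]. Equation (15) then limits the $\psi'\pi$ width to about 5 MeV, or 3% of the total. Lowering the measured factor by one standard deviation raises the limit to 8 MeV, barely above the lower estimate of 7.5 MeV in Ref. [20]. LHCb has recently found the $D^*\bar D$ width of $Z(4430)$ to be comparable to its hidden-charm width [21]. These modes together could then supply only about a tenth of its decays, or less.

A stronger test needs only the total widths. Belle measures the branching fraction for $\bar B^0\to K^-Z^+(4430)\to K^-\psi'\pi^+$ to be $(6.0^{+1.7}_{-2.0}{}^{+2.5}_{-1.4})\times10^{-5}$ [1]. It limits that for $\bar B^0\to K^-Z_c^+(3900)\to K^-J/\psi\,\pi^+$ to $9\times10^{-7}$ at 90% C.L. [2]. Equation (15) requires

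$$\frac{\mathcal B[\bar B^0\to K^-Z^+(4430)]}{\mathcal B[\bar B^0\to K^-Z_c^+(3900)]}\gtrsim\frac{6.0\times10^{-5}}{9\times10^{-7}}\cdot\frac{181}{28.4}\cdot\frac1{1.2}\simeq350 .\tag{16}$$

Shifting all three measured inputs by one standard deviation, each in the direction that weakens the bound, still leaves 160.

In the dynamical picture, the weak vertex launches the $c$ and $\bar c$ from a single point, so production is proportional to $\chi_j(0)^2$. This factor favors the $1S$ state, by Martin's theorem. So does the $P$-wave phase space, which gives $(0.58/1.13)^3\simeq0.14$ for the two kaon momenta in GeV. To satisfy Eq. (16), the remaining light-quark factor in the production *amplitude* would have to be some 30 to 50 times larger for $Z(4430)$ than for $Z_c(3900)$, or more.

## 6. The Verdict and the Outlook

The turning point does not control the charmonium decays of a diquark pair. Ground states obey a ceiling independent of their size, and highly excited states favor the $J/\psi$. Both statements concern the overlap at fixed kernel, so a steep pion form factor could still raise the observed $\psi'$ fraction. A $2S$ state can give any degree of preference, but it must then obey Eq. (15), which no such form factor can relax.

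Results 1–4 are theorems about Eq. (3), and Eq. (16) is not a model-independent exclusion. It leaves three possibilities. Production in $B$ decay may depend very steeply on the kaon momentum. The single-channel overlap with a decreasing kernel may fail, most plausibly because $Z_c(3900)$ sits at the $D\bar D^*$ threshold. Or the two states may not be radial partners. An absolute measurement of $\mathcal B[Z(4430)\to\psi'\pi]$, for instance from the kaon recoil spectrum at Belle II, would test Eq. (15) directly.
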